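# The detection boundary for sparse signals under arbitrary Gaussian dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Jin gave sufficient conditions for detecting sparse signals in one model of strongly dependent Gaussian noise. We determine the limit of detection for every covariance matrix. If one randomly placed signal moves the law of the data by $\delta$ in total variation, then $m$ signals move it by $\min(1,m\delta)$, up to absolute constants. Both error probabilities tend to zero once $m\delta$ is large compared with one plus the standardized amplitude. We deduce explicit boundaries, with no decay assumption, for every stationary noise whose spectral density has an integrable reciprocal. For Hall and Jin's model we obtain the sharp boundary for all $0<\alpha<1$, and a higher criticism test that attains it.

## 1. Introduction

We observe $X\in\mathbb R^n$ and test
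$$H_0:\ X=\xi\qquad\text{against}\qquad H_1:\ X=\xi+\nu\sum_{k=1}^m e_{J_k}.\tag{1}$$
Here $\xi\sim N(0,\Sigma)$ with $\Sigma$ known and invertible, and the positions $J_k$ are independent and uniform on $\{1,\dots,n\}$. For $m=o(\sqrt n)$ this is asymptotically equivalent to drawing distinct positions. For larger $m$, coinciding signals add.

Let $\Delta_m$ be the total variation distance between the hypotheses, so that $1-\Delta_m$ is the least possible sum of error probabilities. The signal is *detectable* if $\Delta_m\to1$ and *undetectable* if $\Delta_m\to0$. Whenever $\beta$ appears, $m=\lfloor n^{1-\beta}\rfloor$.

### Previous results

For $\Sigma=I$ and $\nu=\sqrt{2r\log n}$, the boundary of Ingster [9] and Donoho and Jin [4] is $\beta=\beta^*(r)$, where
$$\beta^*(r)=\tfrac12+r\quad(0<r\le\tfrac14),\qquad \beta^*(r)=2\sqrt r-r\quad(\tfrac14<r<1).$$
We write $\rho^*(\beta)$ for the inverse function. Cai and Wu [3] treat general independent mixtures.

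Hall and Jin [7] considered the strongly dependent model
$$\Sigma_{ij}=\bigl(1-|i-j|^\alpha n^{-\alpha_0}\bigr)_+,\qquad\kappa=\alpha_0/\alpha.\tag{2}$$
Their Theorem 3.7 shows that, for $\kappa<1$, higher criticism detects signals of size $\sqrt{2r\log n}$ when $r>(1-\kappa)\rho^*(\beta/(1-\kappa))$. Their Theorem 3.8 shows that a difference test detects signals of order $(n^{-\alpha_0}\log n)^{1/2}$. They prove no lower bound for general tests.

The sharp results known to me since then all assume structure.

- Hall and Jin [8] assume a spectrum bounded below and $|\Sigma_{ij}|\le M(1+|i-j|)^{-\lambda}$ with $\lambda>1$. Their bounds match for Toeplitz matrices. Their Section 7 gives the boundary for (2) when $\beta>1/2$ and $0<\alpha_0\le\alpha<1/2$ (I quote this range from memory).
- Arias-Castro, Candès and Plan [2] treat weakly correlated regression designs.
- Kotekal and Gao [10] find minimax rates for equicorrelated and grouped noise.
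- Abdalla, Paouris and Vershynin [1] treat general Gaussian shifts. Under a regularity condition they find the critical amplitude up to a constant factor, which does not locate a boundary in $r$.

### New results

Put $\Omega=\Sigma^{-1}$. After whitening, (1) becomes a test of $Z$ against $Z+S$. Here $Z$ is standard Gaussian and $S=V_1+\dots+V_m$ is an independent sum of independent copies of $V=\nu\Omega^{1/2}e_J$. Our main theorem allows any law for $V$.

**Theorem 1.** *Let $V$ be any random vector in any $\mathbb R^d$. Put $\Delta_m=\mathrm{TV}(Z+S,Z)$ and $\delta=\Delta_1$. There are absolute constants $c,C>0$ such that:*

*(a) $c\min(1,m\delta)\le\Delta_m\le\min(1,m\delta)$.*

*(b) If $|V|\le A$, then*
$$1-\Delta_m\le C\Bigl(\frac{1+A}{m\delta}\Bigr)^{1/5}.$$
*If $V$ is symmetric, bounded or not, this holds with $A$ replaced by $0$.*

*(c) Along any sequence with $m\to\infty$ and $m\delta$ bounded, $\limsup\Delta_m<1$.*

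Thus a signal is undetectable exactly when $m\delta\to0$. If the signals have random signs and $m\to\infty$, it is detectable exactly when $m\delta\to\infty$.

Without symmetry the factor $A$ is needed. Take $1\ll A\le m$, and let $V=-A$ with probability $1/m$ and $V=A/(m-1)$ otherwise. Then $m\delta\asymp A$, but $\mathbb P(S=0)\ge1/e$.

In model (1), put $a_i=\nu\sqrt{\Omega_{ii}}$ and $A=\max_ia_i$. Up to the factor $1+A$, the critical number of signals is $1/\delta$, where
$$\delta=\frac12\,\mathbb E\Bigl|\frac1n\sum_{i=1}^n e^{\nu(\Omega\xi)_i-a_i^2/2}-1\Bigr|.$$
An efficient test comes arbitrarily close to this boundary.

**Proposition 2.** *In model (1), suppose $m\delta/(1+A^2)\to\infty$, and fix $\tau\in(0,1)$. An explicit randomized test, with running time polynomial in $n$ and $m$, detects $m$ signals of amplitude $\nu/\tau$.*

Next we evaluate $\delta$. Let $R_{ij}=\Omega_{ij}/\sqrt{\Omega_{ii}\Omega_{jj}}$.

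**Theorem 3.** *Fix $r\in(0,1)$. Suppose $A\le n^{o(1)}$, and $a_i^2\ge(2r-o(1))\log n$ for at least $n/2$ indices. Put*
$$\Psi_n=n^{\beta^*(r)}+\nu(\mathbf 1^T\Omega\mathbf 1)^{1/2}+\nu^2\|\Omega\|_F.$$

*(a) Whatever the correlations, $n\delta\ge n^{-o(1)}\Psi_n$. In particular, the signal is detectable if $\beta<\beta^*(r)$.*

*(b) Suppose also that $1\le a_i^2\le(2r+o(1))\log n$ for all $i$, and that for each $\eta>0$ at most $n^{1+o(1)}$ entries of $R$ exceed $\eta$ in modulus. Then $n\delta=n^{o(1)}\Psi_n$, so the critical value of $\beta$ is $\log\Psi_n/\log n+o(1)$.*

For a spectral density $f$, write $\oint=\frac1{2\pi}\int_{-\pi}^{\pi}d\theta$, $T_n(f)_{jk}=\oint e^{i(j-k)\theta}f$ and $C(f)=\oint1/f$.

**Corollary 4.** *Let $\Sigma=T_n(f)$ with $C(f)<\infty$, and let $\nu^2=2r\log n/C(f)$ with $r\in(0,1)$. Then $n\delta=n^{o(1)}\Psi_n$. For fractional Gaussian noise with Hurst index $H\in(0,1)$, the boundary is*
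$$\beta=\max\{\beta^*(r),\,1-H\}.$$

For $H<1/2$ this boundary is not a rescaling of the white-noise one.

Finally we return to model (2). For $0<\alpha<1$ put
$$\omega_k=2k^\alpha-(k+1)^\alpha-(k-1)^\alpha,\qquad f_\alpha(\theta)=\sum_{k\ge1}\omega_k\frac{1-\cos k\theta}{1-\cos\theta},\qquad C_\alpha=\oint\frac1{f_\alpha}.$$
In the spirit of [8] and [2], apply higher criticism to $Y_i=(\Omega X)_i/\sqrt{\Omega_{ii}}$. With $N_t=\#\{i:|Y_i|>t\}$ and $p_t=2\bar\Phi(t)$, reject when
$$\max_{t=1,2,\dots,\lceil2\sqrt{\log n}\,\rceil}\ \frac{N_t-np_t}{\sqrt{np_t}}>\log n.\tag{3}$$

**Theorem 5.** *Assume (2) with $0<\alpha<1$ and $\alpha_0>0$.*

*(a) Let $1/2<\beta<1$ and $\nu^2=2rn^{-\alpha_0}\log n/C_\alpha$. If $r<\rho^*(\beta)$, the signal is undetectable. If $r>\rho^*(\beta)$, both errors of test (3) tend to zero.*

*(b) Test (3) also detects signals placed on any nonempty proper subset of $\{1,\dots,n\}$, provided $\nu\ge12(n^{-\alpha_0}\log n/\omega_1)^{1/2}$.*

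*(c) Let $0<\beta<1/2$ and $\kappa\le1$, and put*
$$\nu_*=\min\{n^{(1+\kappa)/2}/m,\ n^{1/4-\alpha_0/2}/\sqrt m\}.$$
*The signal is undetectable if $\nu/\nu_*\to0$ and detectable if $\nu/\nu_*\to\infty$.*

For these $\alpha$, part (b) covers every alternative of [7, Theorem 3.7], at a polynomially smaller amplitude. Parts (a) and (c) give the true limits.

The endpoint $\alpha=1$ is covered by Theorem 1 but not by these formulas. For $\alpha>1$ and large $n$, (2) does not define a stationary process: the increments would have variance $2n^{-\alpha_0}$ but a covariance of the larger order $n^{-\kappa}$.

## 2. Two tools

We may assume that $V$ is finitely supported. Indeed, $\mathrm{TV}(Z+s,Z+s')\le\min(1,|s-s'|)$, so Theorem 1 passes to limits of finite approximations. These can be chosen to preserve symmetry and the bound $A$.

Let $g$ denote a standard normal variable. Put
$$w_v(x)=e^{\langle v,x\rangle-|v|^2/2},\qquad \ell(x)=\mathbb E\,w_V(x),$$
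so that $\delta=\mathbb E(1-\ell(Z))_+=\mathbb E(\ell(Z)-1)_+$.

The idea of the proof is as follows. If the signals interact weakly, their joint likelihood ratio is at most about $\ell^m$. Convexity makes this small with constant probability, and then with probability near one. If they interact strongly, a quadratic test detects them.

### Overlaps

For an event $\mathcal E$ determined by $V_1,\dots,V_m$, put
$$L_{\mathcal E}(x)=\mathbb E[w_S(x)1_{\mathcal E}],\qquad \mathcal O(\mathcal E)=\mathbb E\min(1,L_{\mathcal E}(Z)).$$
The overlap $\mathcal O$ is monotone and subadditive, and it equals $1-\Delta_m$ on the sure event. For every Borel set $\mathcal A$,
$$\mathcal O(\mathcal E)\le\mathbb P(Z\notin\mathcal A)+\mathbb P(Z+S\in\mathcal A,\ \mathcal E).$$
In particular $\mathcal O(\mathcal E)\le\mathbb P(\mathcal E)$.

Let $\mathcal B$ be the set of positive semidefinite matrices with $\|B\|_F\le1$, and write $|x|_B^2=x^TBx$. For $B\in\mathcal B$, the statistic $|Z+s|_B^2-\operatorname{tr}B$ has mean $|s|_B^2$ and variance at most $2+4|s|_B^2$. Thresholding it at $u$ and applying Chebyshev's inequality gives
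$$\mathcal O(|S|_B^2\ge2u)\le12/u\qquad(u\ge1).\tag{4}$$

### Convexity

Ehrhard's inequality [5] states that, for convex sets $K_0,K_1$, the function
$$s\mapsto\Phi^{-1}\bigl(\mathbb P(Z\in(1-s)K_0+sK_1)\bigr)$$
is concave on $[0,1]$. Apply it to the sublevel sets of a convex function $F$. It follows that
$$q(x)=\inf\{t:\mathbb P(F(Z)\le t)\ge\Phi(x)\}$$
is convex. Also $q$ is nondecreasing, and $F(Z)$ has the law of $q(g)$.

Part (i) below is a version of the small deviation inequality of Paouris and Valettas [11].

**Lemma 6.** *(i) The variable $(1-\ell(Z))_+$ is stochastically smaller than $\delta(2+6g_+)$, and $\mathbb P(\ell(Z)\le1-\delta/2)\ge2^{-7}$.*

*(ii) Let $L>0$ be log-convex with $\mathbb EL(Z)\le1$. If $\mathbb P(L(Z)\le e^{-t})\ge2^{-8}$ for some $t\ge0$, then $\mathbb E\min(1,L(Z))\le Ce^{-ct}$.*

*Proof.* (i) Take $F=\ell-1$. Jensen's inequality gives $q(0)\le0$, and monotonicity gives $|q(0)|\le2\delta$. Let $s\ge0$ be the slope of a supporting line of $q$ at $0$. Then
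$$s/\sqrt{2\pi}\le\mathbb E[(q(g)-q(0))1_{g>0}]\le2\delta.$$
Hence $-q(x)\le2\delta+6\delta(-x)_+$, which proves the first claim. Since $\mathbb E(2+6g_+)^2\le32$, the Paley–Zygmund inequality gives the second.

(ii) Take $F=\log L$. Since $\Phi(-3)<2^{-8}$, we have $q(-3)\le-t$. Markov's inequality gives $e^{q(y)}\bar\Phi(y)\le1$, so $q(y)\le y^2+C$ for $y\ge0$. Take $y=\sqrt{t/2}$. Convexity gives $q((y-3)/2)\le C-t/4$, and therefore
$$\mathbb E\min(1,L(Z))\le e^{C-t/4}+\bar\Phi((y-3)/2).\qquad\square$$

## 3. Proof of Theorem 1

Convolution contracts total variation, so $\Delta_{j+k}\le\Delta_j+\Delta_k$. This proves the upper bound in (a).

Let $V'$ be an independent copy of $V$. Define
$$D=m\delta,\qquad\Gamma_B=m\,\mathbb E\min(1,|V-V'|_B^2),\qquad\Gamma=\max_{B\in\mathcal B}\Gamma_B,$$
$$\Theta=m\max_{|y|\le1}|\mathbb E\sin\langle y,V\rangle|,\qquad K=1+\Gamma+\Theta.$$
Each of $D,\Gamma,\Theta$ is at most $m$.

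### Step 1: large $\Gamma$

We claim that
$$\mathbb P(|S|_B^2\le2u)\le C\sqrt{u/\Gamma_B}\qquad(u\ge1).\tag{5}$$
We use Esseen's method [6]. Let $\zeta\sim N(0,B/u)$, and let $\phi$ be the characteristic function of $V$. Since $|\phi|\le e^{-(1-|\phi|^2)/2}$, the probability in (5) is at most
$$e\,\mathbb Ee^{-|S|_B^2/(2u)}=e\,\mathbb E\phi(\zeta)^m\le e\,\mathbb E_\zeta\exp\Bigl(-\frac m2\mathbb E_{V,V'}\bigl(1-\cos\langle\zeta,V-V'\rangle\bigr)\Bigr).$$

Put $h(v)=\min(1,|v|_B^2/u)$ and $\lambda=\frac m2\mathbb Eh(V-V')\ge\Gamma_B/(2u)$. Apply Jensen's inequality to the law of $V-V'$ reweighted by $h$. The last expression is then at most
$$e\sup_{\sigma>0}\mathbb E\exp\Bigl(-\lambda\,\frac{1-\cos\sigma g}{\min(1,\sigma^2)}\Bigr).$$
The density of $\sigma g$ modulo $2\pi$ is at most $C/\min(1,\sigma)$. So the fraction is at most $x$ with probability at most $C\sqrt x$, and the expectation is at most $C\lambda^{-1/2}$. This proves (5).

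Combining (4) and (5) with $u=\Gamma^{1/3}$ gives
$$1-\Delta_m\le C\,\Gamma^{-1/3},\tag{6}$$
the case $\Gamma<1$ being trivial.

### Step 2: large $\Theta$

We claim that if $\Theta\ge6(1+\Gamma)$ and $|V|\le A$, then
$$1-\Delta_m\le C/\Theta+\min\{1-4^{-\Gamma},\ 24A\Gamma/\Theta\}.\tag{7}$$

Let $y$ attain $\Theta$, and put $T=\langle y,V\rangle$. Since $yy^T\in\mathcal B$, some $t_0$ in the support of $T$ satisfies $m\,\mathbb E\min(1,(T-t_0)^2)\le\Gamma$. Set $T^*=T$ if $|T-t_0|\le1$, and $T^*=t_0$ otherwise. Then $\mathbb P(T^*\ne T)$ and $\operatorname{Var}T^*$ are both at most $\Gamma/m$.

Taylor's formula gives $|\mathbb E\sin T^*-\sin\mathbb ET^*|\le\Gamma/(2m)$. Hence
$$m|\mathbb ET^*|\ge\Theta-3\Gamma\ge\Theta/2.$$
By Chebyshev's inequality, $S^*=\sum_kT_k^*$ satisfies $\mathbb P(|S^*|<\Theta/3)\le6/\Theta$. Applying (4) to the event $|\langle y,S\rangle|\ge\Theta/4$ now gives
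$$1-\Delta_m\le C/\Theta+\mathbb P\bigl(|\langle y,S\rangle-S^*|>\Theta/12\bigr).$$

The last probability is at most $1-(1-\Gamma/m)^m\le1-4^{-\Gamma}$, because $\Gamma/m\le1/6$. It is also at most $24A\Gamma/\Theta$, because $\mathbb E|\langle y,S\rangle-S^*|\le2A\Gamma$. This proves (7).

### Step 3: removing exceptional signals

We first show that
$$m\,\mathbb E\min(1,|V|_B^2)\le C(\Gamma+\Theta)\qquad(B\in\mathcal B).\tag{8}$$
Choose $a$ with $m\,\mathbb E\min(1,|V-a|_B^2)\le\Gamma$, and put $h=\min(1,|a|_B)$. The left side of (8) is at most $2\Gamma+2mh^2$.

If $h>0$, put $y=hBa/|a|_B^2$. Then $|y|\le1$, $\langle y,a\rangle=h$ and $|\langle y,V-a\rangle|\le|V-a|_B$. Therefore
$$h/2\le\sin h\le\Theta/m+2\,\mathbb E\min(1,|V-a|_B)\le\Theta/m+2\sqrt{\Gamma/m}.$$
As $\Theta\le m$, this gives $mh^2\le8\Theta+32\Gamma$, proving (8).

Next we find one truncation that works for every $B$, as in the Maurey–Nikishin factorization argument. For $\chi:\operatorname{supp}V\to[0,1]$, the quantity
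$$\mathbb E\bigl[1-\chi(V)+\chi(V)|V|_B^2\bigr]$$
is affine in each of $\chi$ and $B$. Its minimum over $\chi$ is $\mathbb E\min(1,|V|_B^2)$. By the minimax theorem and (8), some $\chi$ satisfies
$$\mathbb E(1-\chi(V))+\|\mathbb E\chi(V)VV^T\|_F\le CK/m.$$
Put $G=\{\chi\ge1/2\}$. The Frobenius norm is monotone on positive semidefinite matrices, so
$$p:=\mathbb P(V\notin G)\le CK/m,\qquad\|\mathbb EVV^T1_{V\in G}\|_F\le CK/m.$$

Suppose now that $D\ge C_0K$, for a large absolute constant $C_0$. Then $p\le1/2$. Let $b=\mathbb E[V\mid V\in G]$, and let $W$ have the law of $V-b$ given $V\in G$. Its covariance matrix $M$ satisfies $m\|M\|_F\le K'$, where $K'=CK$.

Since $|x-\sin x|\le x^2$, every unit vector $y$ satisfies
$$(1-p)|\langle y,b\rangle|\le\Theta/m+p+\mathbb E\langle y,V\rangle^21_{V\in G}\le CK/m.$$
Let $\ell_W$ and $\delta_W$ be the analogues of $\ell$ and $\delta$ for $W$. The triangle inequality gives $\delta\le p+|b|+\delta_W$. Hence $\delta_W\ge\delta/2$ if $C_0$ is large enough.

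### Step 4: the main estimate

We prove that
$$1-\Delta_m\le CK/D.\tag{9}$$
We may assume $D\ge C_0K$. Let $k$ be the number of $V_i$ lying in $G$, and write
$$S=Y+W_1+\dots+W_k,\qquad Y=kb+\sum_{V_i\notin G}V_i.$$
Given $(k,Y)$, the $W_i$ are independent copies of $W$. We have the identity
$$w_S=e^{-Q}\,w_Y\prod_{i\le k}w_{W_i},\qquad Q=\sum_{i<j}\langle W_i,W_j\rangle+\sum_i\langle Y,W_i\rangle.$$

Put $B=mM/K'\in\mathcal B$. Because $W$ is centered,
$$\mathbb E[Q^2\mid k,Y]=\tbinom k2\|M\|_F^2+kY^TMY\le K'^2+K'|Y|_B^2,$$
$$\mathbb E|S-Y|_B^2\le m\operatorname{tr}(BM)\le K'.$$

Let $\mathcal E=\{Q\ge-D/16,\ k\ge m/2\}$. Its complement is covered by four events:

- $|S|_B^2\ge2D$, whose overlap is at most $12/D$ by (4);
- $|S-Y|_B^2\ge2D$, whose probability is at most $K'/(2D)$;
- $|Y|_B^2\le8D$ and $Q<-D/16$, whose probability is at most $256(K'^2+8K'D)/D^2$;
- $k<m/2$, whose probability is at most $2p$.

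Since $K\le D\le m$, we get $\mathcal O(\mathcal E^c)\le CK/D$.

On the other hand,
$$L_{\mathcal E}(x)\le e^{D/16}\,\mathbb E\bigl[w_Y(x)\,\ell_W(x)^k\,1_{k\ge m/2}\bigr].$$
Consider the set of $x$ with $\ell_W(x)\le1-\delta/4$ and $\mathbb Ew_Y(x)\le2^8$. By Lemma 6(i) and Markov's inequality, its Gaussian measure is at least $2^{-7}-2^{-8}=2^{-8}$. On this set $L_{\mathcal E}\le2^8e^{-D/16}$.

Unless it vanishes, $L_{\mathcal E}$ is log-convex, being a positive combination of exponentials of linear functions. Lemma 6(ii) therefore gives $\mathcal O(\mathcal E)\le Ce^{-cD}$. This proves (9).

### Step 5: conclusion

*Part (a).* Choose absolute constants $\Gamma_1,\Theta_1,D_1\ge1$, in this order, so that:

- if $\Gamma\ge\Gamma_1$, then (6) gives $\Delta_m\ge1/2$;
- if $\Gamma<\Gamma_1$ and $\Theta\ge\Theta_1$, then (7) gives $\Delta_m\ge4^{-\Gamma_1}/2$;
- if $\Gamma<\Gamma_1$, $\Theta<\Theta_1$ and $D\ge D_1$, then (9) gives $\Delta_m\ge1/2$.

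Thus $m\delta\ge D_1$ implies $\Delta_m\ge c$. If $0<m\delta<D_1$, take $j=\lceil D_1/(m\delta)\rceil$ and use $c\le\Delta_{jm}\le j\Delta_m$.

*Part (b).* We may assume $x=D/(1+A)\ge1$. If $\Gamma\ge x^{3/5}$, use (6). If $\Gamma<x^{3/5}$ and $\Theta\ge12(1+A)x^{4/5}$, use (7). Otherwise $K\le14(1+A)x^{4/5}$, and we use (9). Each case gives $Cx^{-1/5}$.

For symmetric $V$ we have $\Theta=0$. The second case, which alone uses the bound on $|V|$, then does not occur.

*Part (c).* Suppose $m\delta\le D_0$, so that $\delta\to0$. Fix a large $x$. Lemma 6(i) gives $\mathbb E(1-x\delta-\ell(Z))_+\le C\delta e^{-cx^2}$. Hence every measurable $0\le\psi\le1$ satisfies
$$\mathbb E\psi(Z+V)\ge(1-x\delta)\,\mathbb E\psi(Z)-C\delta e^{-cx^2}.$$
Apply this to $\psi(z)=\mathbb P(z+V_1+\dots+V_j\in\mathcal A)$ for $j=0,\dots,m-1$. Once $x\delta\le1/2$, every Borel set $\mathcal A$ satisfies
$$\mathbb P(Z\notin\mathcal A)+\mathbb P(Z+S\in\mathcal A)\ge4^{-xD_0}-CD_0e^{-cx^2}.$$
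The right side is positive for large $x$. $\square$

### A consequence of the proof

If $|V|\le A$, then
$$|\mathbb EV|+\|\mathbb EVV^T\|_F\le C(1+A^2)\delta.\tag{10}$$
To see this, note that $\Gamma/m$ and $\Theta/m$ do not depend on $m$. If $\Gamma>0$, the least $m$ with $\Gamma\ge\Gamma_1$ has $\Gamma\le2\Gamma_1$ and $1/2\le\Delta_m\le m\delta$. Hence $\Gamma/m\le C\delta$. The test function $\sin\langle y,\cdot\rangle$ gives $\Theta/m\le2\sqrt e\,\delta$.

Now (8) bounds $\|\mathbb EVV^T\|_F=\max_B\mathbb E|V|_B^2$ by $C(1+A^2)\delta$. Finally, $|x-\sin x|\le x^2$ gives $|\mathbb EV|\le\Theta/m+\|\mathbb EVV^T\|_F$.

## 4. Proof of Proposition 2

The whitened data are $X=Z$ or $X=Z+S/\tau$. Choose any $D\le m\delta$ such that $u=(D/(1+A^2))^{1/6}\to\infty$. Put $F=\|\mathbb ESS^T\|_F$.

**Case $F\ge u^3(1+A^2)$.** Put $B=\mathbb ESS^T/F$, so that $\mathbb E|S|_B^2=F$. Reject when $|X|_B^2-\operatorname{tr}B>u$. By the proof of (4), it suffices to show that $\mathbb P(|S|_B^2\le2u)\to0$.

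Let $\sigma^2=\mathbb E|S-\mathbb ES|_B^2$. If $\sigma^2\ge F/u$, then $\Gamma_B\ge2\sigma^2/(1+4A^2)\ge u^2/2$, and (5) applies. If $\sigma^2<F/u$, then $|S|_B^2/F\to1$ in probability, which suffices because $F\ge u^3$.

**Case $F<u^3(1+A^2)=o(D)$.** Let $\mathcal A=\{\ell\le1-D/(2m)\}$. Draw fresh standard Gaussian vectors $Z_1,\dots,Z_{\lceil D\rceil}$. Accept $H_0$ exactly when some $\tau X+\sqrt{1-\tau^2}Z_j$ lies in $\mathcal A$.

For the type II error, put $b=\mathbb EV$, $M=\mathbb EVV^T$ and $Q=\sum_{i<j}\langle V_i,V_j\rangle$. The matrix $\mathbb ESS^T$ dominates both $mM$ and $m^2bb^T$, so
$$\mathbb EQ^2\le m^2\|M\|_F^2+m^3b^TMb+m^4|b|^4\le3F^2.$$
Hence $\mathcal E=\{Q\ge-D/4\}$ has probability $1-o(1)$. On $\mathcal A$ we have $L_{\mathcal E}\le e^{D/4}\ell^m\le e^{-D/4}$. Each tested point equals $S$ plus an independent standard Gaussian vector. The error is therefore at most $o(1)+\lceil D\rceil e^{-D/4}$.

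For the type I error, put $h(z)=\mathbb P(\tau z+\sqrt{1-\tau^2}Z_1\in\mathcal A)$. Lemma 6(i) gives $\mathbb Eh(Z)\ge2^{-7}$, so $\mathbb P(h(Z)\ge2^{-8})\ge2^{-8}$. By the Neyman–Pearson lemma, $\Phi^{-1}\circ h$ is Lipschitz with constant $\tau/\sqrt{1-\tau^2}$. Gaussian concentration then shows that $1/h(Z)$ is bounded in probability. So the error $\mathbb E(1-h(Z))^{\lceil D\rceil}$ tends to zero. $\square$

## 5. Evaluating $\delta$

Let $v_i=\nu\Omega^{1/2}e_i$ and $Y_i=\langle v_i,Z\rangle/a_i$, so that $Y\sim N(0,R)$. With $q=\min(4r,1)$ we have
$$\beta^*(r)=\tfrac12(1-q)+2\sqrt{qr}-r.\tag{11}$$

### Proof of Theorem 3(a)

By (10), the last two terms of $\Psi_n$ are at most $n^{1+o(1)}\delta$.

For the first term, give $V$ an independent random sign. By convexity of total variation, this does not increase $\delta$. The likelihood ratio becomes $n^{-1}\sum_iU_i$, where $U_i=e^{-a_i^2/2}\cosh(a_iY_i)$. With $\varepsilon=1/(n\delta)$, Lemma 6(i) gives
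$$\mathbb E\exp\Bigl(-\varepsilon\sum_i(U_i-1)\Bigr)\le\mathbb Ee^{2+6g_+}=C.$$

Šidák's inequality [12] states that $\mathbb P(|Y_i|\le t_i\text{ for all }i)\ge\prod_i\mathbb P(|Y_i|\le t_i)$ for every centered Gaussian vector. Each $e^{-\varepsilon U_i}$ is a mixture of indicators $1_{|Y_i|\le t}$. Writing $\psi(x)=e^{-x}-1+x\ge0$, we obtain
$$C\ge\prod_i\mathbb Ee^{-\varepsilon(U_i-1)}=\prod_i\bigl(1+\mathbb E\psi(\varepsilon(U_i-1))\bigr)\ge\sum_i\mathbb E\psi(\varepsilon(U_i-1)).$$

Each summand increases with $a_i$, because $\psi$ is convex and $e^{-s/2}\cosh B_s$ is a martingale for Brownian motion $B$. So we may keep $n/2$ summands and take $a_i^2=(2r-o(1))\log n$ in them.

The event $Y_i\ge\sqrt{2q\log n}$ has probability $n^{-q-o(1)}$. On it, $\varepsilon(U_i-1)\ge x:=\varepsilon n^{2\sqrt{qr}-r-o(1)}$. Since $\psi(x)\ge\min(x,x^2)/3$ for $x\ge0$, we get
$$n^{1-q-o(1)}\min(x,x^2)\le C.$$
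Hence $x\le n^{-(1-q)/2+o(1)}$. By (11), this says $n\delta\ge n^{\beta^*(r)-o(1)}$. Detectability follows from Theorem 1(b). $\square$

### Proof of Theorem 3(b)

We use a truncated second moment. Write $\beta^*=\beta^*(r)$ and $t=\sqrt{2\log n}$, and put $\bar w_i=e^{a_iY_i-a_i^2/2}1_{Y_i\le t}$. Let $h_{ik}$ be the coefficients of $\bar w_i$ in the orthonormal Hermite basis. Since $2\sqrt r-r\le\beta^*$, we have, uniformly in $i$,
$$1-\mathbb E\bar w_i=\bar\Phi(t-a_i)\le n^{\beta^*-1+o(1)},$$
$$0\le a_i-h_{i1}=a_i\bar\Phi(t-a_i)+\Phi'(t-a_i)\le n^{\beta^*-1+o(1)},$$
$$\mathbb E\bar w_i^2=e^{a_i^2}\Phi(t-2a_i)\le n^{2\beta^*-1+o(1)}.$$

The first estimate gives $n\delta\le n^{\beta^*+o(1)}+(\operatorname{Var}\sum_i\bar w_i)^{1/2}$. Mehler's formula gives
$$\operatorname{Var}\sum_i\bar w_i=\Bigl|\sum_ih_{i1}\frac{v_i}{a_i}\Bigr|^2+\sum_{i,j}\sum_{k\ge2}h_{ik}h_{jk}R_{ij}^k.$$
By the second estimate, the vector in the first term has norm at most $\nu(\mathbf 1^T\Omega\mathbf 1)^{1/2}+n^{\beta^*+o(1)}$.

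Fix $\eta\in(0,1)$. By the third estimate, the pairs with $|R_{ij}|>\eta$ contribute at most $n^{2\beta^*+o(1)}$. For the other pairs, Mehler's formula gives $\sum_kh_{ik}^2\eta^k\le e^{\eta a_i^2}\le n^{2\eta}$. By Cauchy–Schwarz, each such pair contributes at most $(R_{ij}/\eta)^2n^{2\eta}$.

Since $a_i\ge1$, we have $\|R\|_F\le\nu^2\|\Omega\|_F$. Thus $n\delta\le n^{\eta+o(1)}\Psi_n$ for every $\eta>0$. $\square$

### Proof of Corollary 4

Write $\hat x(\theta)=\sum_jx_je^{ij\theta}$. For $x\in\mathbb R^n$,
$$x^T\Omega x=\sup_{y\in\mathbb R^n}\bigl(2\langle x,y\rangle-y^T\Sigma y\bigr)=\oint\frac{|\hat x|^2}f-\inf_{y\in\mathbb R^n}\oint\Bigl|\hat y-\frac{\hat x}f\Bigr|^2f.\tag{12}$$
Hence $N=T_n(1/f)-\Omega$ is positive semidefinite, and $1/\Sigma_{11}\le\Omega_{ii}\le C(f)$.

Trigonometric polynomials are dense in $L^2(f\,d\theta)$. So $N_{ii}\to0$ uniformly for $\log n\le i\le n-\log n$. In these rows, $|N_{ij}|^2\le C(f)N_{ii}\to0$. By the Riemann–Lebesgue lemma for $1/f$, only $O(n\log n)$ entries of $R$ exceed a given $\eta$ in modulus. Theorem 3(b) applies.

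Fractional Gaussian noise has $f\asymp|\theta|^{1-2H}$. If $H\ge1/2$, then $\|\Omega\|=O(1)$, so $\Psi_n=n^{\beta^*(r)+o(1)}$.

If $H<1/2$, then $\Omega$ is dominated by a multiple of $T_n(|\theta|^{2H-1})$, whose entries are $O((1+|i-j|)^{-2H})$. So both $\mathbf 1^T\Omega\mathbf 1$ and $\|\Omega\|_F^2$ are $O(n^{2-2H})$. Conversely,
$$\mathbf 1^T\Omega\mathbf 1\ge n^2/(\mathbf 1^T\Sigma\mathbf 1)\asymp n^{2-2H}.\qquad\square$$

## 6. Proof of Theorem 5

Constants in this section may depend on $\alpha$. Multiply the data by $n^{\alpha_0/2}$. The amplitude becomes $\mu=\nu n^{\alpha_0/2}$, and the autocovariance becomes $\gamma(j)=(\lambda^\alpha-|j|^\alpha)_+$ with $\lambda=n^\kappa$. From now on $\Sigma$ and $\Omega$ refer to the rescaled data.

### The precision matrix

For $k\ge1$ put $\omega_{n,k}=\gamma(k+1)-2\gamma(k)+\gamma(k-1)$. These numbers are nonnegative, sum to $1$, and equal $\omega_k$ for $k\le\lambda-1$. The $\omega_k$ also sum to $1$. Since $\gamma(j)=\sum_k\omega_{n,k}(k-|j|)_+$, the spectral density satisfies, for large $n$,
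$$f_n=\sum_k\omega_{n,k}\frac{1-\cos k\theta}{1-\cos\theta}\ \ge\ \omega_1=2-2^\alpha>0.$$
Moreover $(1-\cos\theta)(f_n-f_\alpha)\to0$ uniformly. By (12) and dominated convergence,
$$\|\Omega\|\le1/\omega_1,\qquad\Omega_{ii}\le C(f_n)\to C_\alpha.$$

For the matching lower bound, fix a real cosine polynomial $P_0$ and put $P=(1-\cos\theta)P_0$. Uniformly for $\log n\le i\le n-\log n$, (12) gives
$$\Omega_{ii}\ge\oint(2P-P^2f_n)\longrightarrow C_\alpha-\oint(P-1/f_\alpha)^2f_\alpha.$$
The last integral can be made arbitrarily small. Indeed, the measure $(1-\cos\theta)^2f_\alpha\,d\theta$ is finite, and the even function $1/((1-\cos\theta)f_\alpha)$ is square integrable for it. So $\Omega_{ii}\to C_\alpha$ uniformly in this range.

Finally, $\Omega_{ii}\ge1/\operatorname{Var}(\xi_i-\xi_{i\pm1})=1/2$ for every $i$. Hence $\|R\|\le2/\omega_1$.

### Part (a)

We have $\|R\|_F^2=O(n)$, so for $r<1$ Theorem 3(b) applies with $\Psi_n=n^{\beta^*(r)+o(1)}$. If $r<\rho^*(\beta)$, then $m\delta\to0$, and the signal is undetectable.

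For test (3), condition on the signal positions. Then $Y$ is Gaussian with covariance $R$. The entrywise powers of $R$ satisfy Schur's bound $\|R^{\circ k}\|\le\|R\|$ for $k\ge1$. Expanding the indicators in Hermite polynomials therefore gives
$$\operatorname{Var}N_t\le\|R\|\sum_i\operatorname{Var}1_{|Y_i|>t}\le C\,\mathbb EN_t.\tag{13}$$
Under $H_0$, Chebyshev's inequality and a union bound show that the test rejects with probability $O((\log n)^{-3/2})$.

Under $H_1$, the coordinate $Y_{J_k}$ has conditional mean $a_{J_k}+\sum_{l\ne k}R_{J_kJ_l}a_{J_l}$. The expected modulus of the sum is at most $mA\|R\|/\sqrt n=o(1)$. So, with probability tending to one, at least $m/2$ distinct coordinates have mean at least $(1-o(1))\sqrt{2r\log n}$. This remains true if we decrease $r$, so assume $\rho^*(\beta)<r<1$.

Take $t=\lceil\sqrt{2q\log n}\,\rceil$ with $q=\min(4r,1)$. Every coordinate satisfies $\mathbb P(|Y_i|>t)\ge p_t$. Hence, by (11),
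$$\mathbb EN_t-np_t\ge n^{1-\beta-(\sqrt q-\sqrt r)^2-o(1)}\ge n^{\beta^*(r)-\beta-o(1)}\bigl(1+\sqrt{np_t}\bigr).$$
Since $\beta^*(r)>\beta$, (13) and Chebyshev's inequality show that the test rejects with probability tending to one.

### Part (b)

Let $I$ be the set of positions and put $h=\Omega1_I$, so that $\Sigma h=1_I$. A nonconstant sequence of zeros and ones has a second difference of modulus at least $1$. The second differences of $\gamma$ have absolute sum $4$. Hence $\|h\|_\infty\ge1/4$.

Some $Y_i$ therefore has mean at least $\mu\sqrt{\omega_1}/4\ge3\sqrt{\log n}$ in modulus. At $t=\lceil2\sqrt{\log n}\,\rceil$ we have $np_t\le1/n$, while $N_t\ge1$ with probability tending to one. So the test rejects.

### Part (c)

The matrix $((k-|i-j|)_+)_{i,j}$ equals $UU^T$, where $U$ is the $n\times(n+k-1)$ matrix of moving sums of length $k$. Since $U\mathbf 1=k\mathbf 1$, it dominates $k^2\mathbf 1\mathbf 1^T/(n+k-1)$.

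Only $k\le n+1$ occurs when $\kappa\le1$. Summing with weights $\omega_{n,k}$ gives $\Sigma\succeq f_n(0)\mathbf 1\mathbf 1^T/(2n)$. Also $\mathbf 1^T\Sigma\mathbf 1\le nf_n(0)$. Therefore
$$\mathbf 1^T\Omega\mathbf 1\asymp n/f_n(0)\asymp n\lambda^{-1-\alpha}.$$
The bounds on $\Omega$ above give $\|\Omega\|_F\asymp\sqrt n$.

The distance $\Delta_m$ is nondecreasing in $\nu$, since one can add noise and rescale. At $\nu=\nu_*$ we have $A\to0$. So we may assume $A\le1$, and then
$$4\delta^2\le\mathbb E(\ell(Z)-1)^2=\mathbb Ee^{\langle V,V'\rangle}-1\le|\mathbb EV|^2+\|\mathbb EVV^T\|_F^2.$$
Together with (10), this gives
$$m\delta\asymp m\nu\,n^{-(1+\kappa)/2}+m\nu^2n^{\alpha_0-1/2}.$$
Theorem 1 finishes the proof. $\square$

## References

1. P. Abdalla, G. Paouris and R. Vershynin, On the geometry of Gaussian mean shift detection, arXiv:2611.14264 (2026).
2. E. Arias-Castro, E. J. Candès and Y. Plan, Global testing under sparse alternatives: ANOVA, multiple comparisons and the higher criticism, *Ann. Statist.* 39 (2011), 2533–2556.
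3. T. T. Cai and Y. Wu, Optimal detection for sparse mixtures, arXiv:1211.2265.
4. D. Donoho and J. Jin, Higher criticism for detecting sparse heterogeneous mixtures, *Ann. Statist.* 32 (2004), 962–994.
5. A. Ehrhard, Symétrisation dans l'espace de Gauss, *Math. Scand.* 53 (1983), 281–301.
6. C.-G. Esseen, On the concentration function of a sum of independent random variables, *Z. Wahrsch. Verw. Gebiete* 9 (1968), 290–308.
7. P. Hall and J. Jin, Properties of higher criticism under strong dependence, *Ann. Statist.* 36 (2008), 381–402.
8. P. Hall and J. Jin, Innovated higher criticism for detecting sparse signals in correlated noise, *Ann. Statist.* 38 (2010), 1686–1732.
9. Yu. I. Ingster, Some problems of hypothesis testing leading to infinitely divisible distributions, *Math. Methods Statist.* 6 (1997), 47–69.
10. S. Kotekal and C. Gao, Minimax rates for sparse signal detection under correlation, arXiv:2110.12966.
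11. G. Paouris and P. Valettas, A Gaussian small deviation inequality for convex functions, arXiv:1611.01723.
12. Z. Šidák, Rectangular confidence regions for the means of multivariate normal distributions, *J. Amer. Statist. Assoc.* 62 (1967), 626–633.
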